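\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Inst}{\mathcal{I}}
\newcommand{\avg}{\operatorname{avg}_{\Inst}}
\newcommand{\HDist}{\mathcal{H}_k^n}
\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\XOR}{\mathsf{XOR}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Certifying solution counts in random CSPs: a short proof via overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hsieh, Mohanty and Xu showed that an efficient algorithm can certify a subexponential bound on the number of near-solutions of a random Boolean $k$CSP, at densities where no refutation algorithm is known. Their proof combines a refutation algorithm with a recursion on the arity that ends in Cheeger's inequality. We give a direct proof from a single inequality: the overlap $\rho$ of any two near-solutions certifiably satisfies $\rho\approx\rho^{k-1}$.
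\begin{enumerate}
\item \textbf{Counts.} Together with Plotkin's sum-of-vectors argument, this gives their theorem for every predicate and density, with one of the three factors in their bound removed. The only outside input is matrix concentration.
\item \textbf{Clusters and balance.} With a few more lines, the same certificate bounds the number of clusters and the bias of near-solutions for every $k\ge3$.
\end{enumerate}
\end{abstract}

\section{Introduction}

A random $3\SAT$ formula with $n$ variables and $\Delta n$ clauses is unsatisfiable with high probability as soon as $\Delta$ is a large constant. Yet the known polynomial-time refutations need $\Delta\gtrsim\sqrt n$ \cite{FO07,AOW15}, and Sum-of-Squares lower bounds suggest that this is unavoidable \cite{KMOW17}. Hsieh, Mohanty and Xu \cite{HMX22} proposed a way to measure partial progress between these two densities.
\begin{quote}
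\emph{If an efficient algorithm cannot prove that there are no solutions, can it at least prove that there are few?}
\end{quote}
For $3\SAT$ their answer reads as follows.

\begin{theorem}[Informal, \cite{HMX22}]
At density $\Delta=n^{1/2-\delta}$, a bound of $\exp(\wt O(n^{3/4+\delta/2}))$ on the number of solutions of a random $3\SAT$ formula can be certified in polynomial time with high probability.
\end{theorem}

Their main theorem extends this to all Boolean predicates and to approximate solutions. The purpose of this paper is to give a short, self-contained proof of that theorem.

\subsection{Our Contributions}\label{sec:contributions}

We work in the setting of \cite{HMX22}. Throughout, $k\ge3$ is fixed, implicit constants depend only on $k$, and ``with high probability'' means with probability $1-o(1)$ as $n\to\infty$.

\begin{definition}
A \emph{predicate} is a function $P:\{\pm1\}^k\to\{0,1\}$ that is not identically $1$. A \emph{clause} is a pair $(c,S)\in\{\pm1\}^k\times[n]^k$, and an \emph{instance} $\Inst$ is a set of clauses. An assignment $x\in\cube$ is \emph{$(1-\eta)$-satisfying} if $P(c_1x_{S_1},\dots,c_kx_{S_k})=0$ for at most $\eta|\Inst|$ clauses of $\Inst$. A random instance $\Inst\sim\HDist(m)$ contains each clause independently with probability $p=m/(2n)^k$. Its \emph{density} is $\Delta=m/n$.
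\end{definition}

\begin{definition}
A deterministic algorithm \emph{certifies with high probability} that a quantity is at most $C$ if its output is an upper bound on that quantity for \emph{every} instance, and is at most $C$ with high probability for a random one.
\end{definition}

\begin{theorem}\label{thm:main}
Let $P$ be any $k$-ary predicate, let $\eta\in[0,1]$, and let $\Inst\sim\HDist(\Delta n)$. A polynomial-time algorithm certifies with high probability that the number of $(1-\eta)$-satisfying assignments is at most
\[
\exp\bigl(O(\eta n\log n)\bigr)\cdot
\exp\left(O\left(\sqrt{\frac{n^{(k+1)/2}}{\Delta}}\,\log^3 n\right)\right).
\]
\end{theorem}

\begin{remark}
The main theorem of \cite[Section 1.1]{HMX22} has these two factors, with unspecified powers of $\log n$, and a third factor $\exp(O(n^{1+\xi}/\Delta^{1/(k-2)}))$ for an arbitrary constant $\xi>0$. Theorem~\ref{thm:main} therefore implies it for all values of the parameters.
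\end{remark}

The original proof reduces $P$ to $k\SAT$, and then $k\SAT$ to $k\XOR$ using the refutation algorithm of \cite{AOW15}. The main work is to count near-solutions of $k\XOR$. This is done by partitioning the variables into blocks, forming an induced $(k-1)\XOR$ instance with unknown signs for each block, and recursing, with block sizes tuned so that every level stays dense enough. The base case $2\XOR$ uses degree concentration, the spectral gap of random graphs and Cheeger's inequality.

We keep the passage to $k\XOR$ and replace everything after it by two lemmas of a few lines each (Lemmas~\ref{lem:overlap} and~\ref{lem:count}). The point is that the spectral computation behind that passage already contains enough information to count.

\paragraph{Proof sketch.}
Once $m\gg n^{(k-1)/2}$, one can certify that, under every assignment, any $k-1$ positions of a random clause of $\Inst$ look independent. As in \cite{Fei02,HMX22}, this forces all near-solutions to nearly satisfy one and the same $k\XOR$ system. So the entrywise product $y$ of two near-solutions satisfies
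\[
y_{S_1}=y_{S_2}\cdots y_{S_k}
\]
on most clauses. Each side of this equation involves at most $k-1$ positions, so the same certificate tells us its average. If $\rho=\frac1n\sum_i y_i$, the left side averages to about $\rho$ and the right side to about $\rho^{k-1}$. Hence $\rho$ is close to $0$ or $\pm1$.

In particular, two near-solutions are either close together or have at most a small positive correlation. Fixing a short prefix makes such a correlation negative on the remaining coordinates, and there can only be $n$ pairwise negatively correlated sign vectors on those coordinates.

We also prove the certificate itself (Section~\ref{sec:mixing}) instead of quoting \cite{AOW15}.

\paragraph{Clustering and balance.}
The same certificate gives bounds for the other two questions about CSPs studied in \cite{HMX22}. Define
\begin{equation}\label{eq:params}
\eps_t\coloneqq\sqrt{\frac{n^{t/2}}{m}}\,\log^2n,
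\qquad
\gamma\coloneqq2^{k+1}(\eta+\eps_{k-1}).
\end{equation}

\begin{theorem}\label{thm:geometry}
Let $P$ be any $k$-ary predicate, let $\Inst\sim\HDist(m)$, and suppose $\gamma<1/4$. There is a polynomial-time test that accepts $\Inst$ with high probability, and every instance it accepts has the following properties.
\begin{enumerate}
\item If $\gamma\ge n^{-1/2}$, then $\exp(O(\gamma^2\log(1/\gamma)\,n))$ Hamming balls of radius $\gamma n$ cover all $(1-\eta)$-satisfying assignments.
\item Every $(1-\eta)$-satisfying assignment $x$ has $\frac1n\left|\sum_ix_i\right|\le\gamma/2$.
\end{enumerate}
\end{theorem}

The condition $\gamma\ge n^{-1/2}$ holds whenever $m\le n^{k/2}$. The cluster bound of \cite{HMX22} is for $k=3$ only, and their balance bound for $k$CSPs with $k\ge4$ is stated for constant bias $b$ and $\eta=O(b^k)$. For $k=3$ they obtain a better constant in the radius and a better logarithmic factor in the bias than we do.

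\subsection{Context and related work}

\paragraph{Certified solution geometry.}
The closest work is \cite{HMX22}, and we know of no other proof of its counting theorem. We take two ideas from it. One is the $k\XOR$ principle, which for $k=3$ goes back to Feige \cite{Fei02} and Feige and Ofek \cite{FO07}. The other is to multiply two near-solutions. For $k=3$, the clustering section of \cite{HMX22} also proves a gap in the possible overlaps, by counting edges in an auxiliary graph, and combines it with a bound on codes. That argument is separate from their counting proof. Our contribution is a short derivation of the gap for every $k$, which makes the recursion unnecessary. Non-algorithmic uses of forbidden overlaps to prove clustering are much older; see \cite{MMZ05}.

\paragraph{Cardinality constraints and codes.}
Kothari, O'Donnell and Schramm \cite[Appendix C]{KOS19} refute unbalanced solutions of random $k\XOR$ by moving one variable of each equation to the other side and refuting the resulting $(k-1)\XOR$ instances. Our balance proof is a robust form of their argument. Our overlap inequality applies the same move to a product of two solutions, where the random signs have cancelled. Lemma~\ref{lem:count} is Plotkin's classical argument \cite{Plo60}.

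\paragraph{Spectral certificates.}
We claim no novelty for the existence of the certificate in Section~\ref{sec:mixing}. It combines the quasirandomness of \cite{AOW15} with its sign-free analogue, versions of which appear as hypergraph discrepancy \cite{CGL07}, approximate $t$-wise independence \cite{CdX26} and certifiable expansion \cite{AMX26}. The Cauchy--Schwarz step for odd orders is standard \cite{FG01,CGL07,BM16,AOW15}. So is analyzing it by matrix concentration in place of the trace method; see for instance \cite{HSS15,WAM19,KLPR26}.

\subsection{Table of results}

All three bounds are in terms of the parameter $\gamma$ of \eqref{eq:params} and hold for every $k\ge3$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|l|}
\hline
&\textbf{Theorem}&\textbf{Certified bound}&\textbf{Outside input}\\ \hline\hline
\textbf{Counts}&\ref{thm:main}&$\exp(O(\gamma n\log n))$&matrix concentration\\ \hline
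\textbf{Clusters}&\ref{thm:geometry}(1)&$\exp(O(\gamma^2\log(1/\gamma)n))$&the same, and a bound on balanced codes\\ \hline
\textbf{Balance}&\ref{thm:geometry}(2)&bias $\le\gamma/2$&matrix concentration\\ \hline
\end{tabular}
\end{center}

\subsection{Open directions}

For the special predicate $k\XOR$, the recursion in \cite{HMX22} gives a further theorem, which tolerates arbitrary signs and for $k\ge4$ is nontrivial even with fewer than $n^{(k-1)/2}$ clauses. We neither use nor reprove that theorem, nor their results on the Sherrington--Kirkpatrick model, independent sets and hardness. It would be interesting to know whether an overlap gap for $k\XOR$ can be certified at those lower densities.

\section{Preliminaries}

\subsection{Notation}

Logarithms are natural and $n\ge3$. For $x,x'\in\cube$ we write $\bar x=\frac1n\sum_ix_i$, and call $\rho=\frac1n\langle x,x'\rangle$ their \emph{overlap}. Their Hamming distance is $(1-\rho)n/2$. For a function $g$ on clauses, $\avg g$ is its average over the clauses of $\Inst$. The symbol $\E$ is reserved for random instances, tensors and matrices, and $\|\cdot\|$ is the Euclidean or spectral norm.

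Algorithms are given $m$ and $\eta$. We ignore rounding, since computing spectral norms and the $\eps_t$ from above to within a factor of $2$ affects only the constants.

\subsection{Random matrix theory}

We use the matrix Bernstein inequality and its moment form.

\begin{theorem}\label{thm:matrix}
Let $Z=\sum_iZ_i$ be a finite sum of independent, centered, real $d\times d$ random matrices, not necessarily symmetric, and let $v=\max\{\|\E ZZ^\top\|,\|\E Z^\top Z\|\}$.
\begin{enumerate}
\item[(a)] \textup{\cite[Theorem 6.1.1]{Tro15}} If $\|Z_i\|\le1$ for all $i$, then $\Pr[\|Z\|\ge s]\le2d\exp\bigl(-\frac{s^2/2}{v+s/3}\bigr)$ for all $s>0$.
\item[(b)] \textup{\cite[Theorem I]{Tro16}} With $C=4(1+2\lceil\log 2d\rceil)$, we have $\E\|Z\|\le\sqrt{Cv}+C\,(\E\max_i\|Z_i\|^2)^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{observation}\label{obs:variance}
If the entries of $Z$ are centered, pairwise uncorrelated and of variance at most $\sigma^2$, then $\E ZZ^\top$ and $\E Z^\top Z$ are diagonal, so $v\le d\sigma^2$.
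\end{observation}

\section{The spectral certificate}\label{sec:mixing}

This is the only section that involves probability. For $R,T\subseteq[k]$ and $x\in\cube$, consider the function on clauses
\[
g_{R,T,x}(c,S)=\prod_{i\in R}c_i\prod_{i\in T}x_{S_i}.
\]
Its average $\mu_{R,T,x}$ over all $(2n)^k$ possible clauses is $\bar x^{|T|}$ if $R=\varnothing$, and $0$ otherwise.

\begin{definition}
A nonempty instance $\Inst$ is \emph{$(\eps,t)$-mixing} if $|\avg g_{R,T,x}-\mu_{R,T,x}|\le\eps$ for all $x\in\cube$ and all $R,T\subseteq[k]$ with $|T|\le t$.
\end{definition}

\begin{lemma}\label{lem:mixing}
Let $2\le t\le k$ and suppose $\eps_t\le1$. There is a polynomial-time test that accepts only $(\eps_t,t)$-mixing instances, and accepts $\Inst\sim\HDist(m)$ with high probability.
\end{lemma}

The test applies the following bound to a constant number of tensors.

\begin{lemma}\label{lem:tensor}
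Let $2\le t\le k$. Given $W\in(\mathbb R^n)^{\otimes t}$, one can compute in polynomial time a number $B(W)$ with the following properties.
\begin{enumerate}
\item $|\langle W,u_1\otimes\dots\otimes u_t\rangle|\le B(W)$ for all $u_1,\dots,u_t\in\cube$.
\item Let $\alpha\ge1$. Suppose that the entries of $W$ are independent, have variance at most $\alpha n^{-t/2}$, and are each a finite sum of independent centered $[-1,1]$-valued variables. Then $\E B(W)^2=O(\alpha n^t\log^3n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=n^{\lfloor t/2\rfloor}$. For even $t$, view $W$ as one $N\times N$ matrix $A_1$. For odd $t$, view it as $n$ such matrices $A_1,\dots,A_n$, one for each value of the last index. Put $\lambda=\max_i\|A_i\|$.

Under the hypotheses of (2), each $A_i$ is a sum of independent centered matrices that have a single entry in $[-1,1]$ and zeros elsewhere. By Observation~\ref{obs:variance} it has $v\le N\alpha n^{-t/2}\le\alpha$. As $\alpha\ge1$, Theorem~\ref{thm:matrix}(a) and a union bound give $\Pr[\lambda\ge s\sqrt\alpha]\le2nNe^{-s}$ for $s\ge6$. Integrating this tail,
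\begin{equation}\label{eq:lambda}
\E\lambda^2\le(\E\lambda^4)^{1/2}=O(\alpha\log^2n).
\end{equation}
For even $t$ we take $B(W)=N\lambda$ and are done.

Now let $t$ be odd, so that $n\le N$ and $nN^2=n^t$. The form in (1) equals $\sum_iu_t(i)\,u^\top A_iw$ for some $u,w\in\{\pm1\}^N$. Let $M_i$ be the Kronecker product $A_i\otimes A_i$ with every row $(a,a')$ having $a\ge a'$ set to zero, and let $M=\sum_iM_i$. Expanding the square of $\sum_au_a(A_iw)_a$ gives
\[
(u^\top A_iw)^2=\|A_iw\|^2+2(u\otimes u)^\top M_i(w\otimes w).
\]
So by Cauchy--Schwarz,
\[
\Bigl(\sum_iu_t(i)\,u^\top A_iw\Bigr)^2
\le n\sum_i(u^\top A_iw)^2
\le n\bigl(nN\lambda^2+2N^2\|M\|\bigr)
\le n^t\bigl(\lambda^2+2\|M\|\bigr).
\]
We define $B(W)^2$ to be the last expression, which proves (1).

For (2), the $M_i$ are independent and $\|M_i\|\le\|A_i\|^2\le\lambda^2$. A retained entry of $M_i$ is a product $A_i(a,b)A_i(a',b')$ with $a<a'$. Its two factors are distinct entries of $W$, and different positions of $M_i$ give different unordered pairs of factors. Hence the entries of $M_i$ are centered and pairwise uncorrelated, with variance at most $\alpha^2n^{-t}$. The same then holds for $M$, with variance at most $n\alpha^2n^{-t}$. By Observation~\ref{obs:variance}, $M$ has $v\le N^2n\alpha^2n^{-t}=\alpha^2$. Theorem~\ref{thm:matrix}(b) and \eqref{eq:lambda} now give $\E\|M\|=O(\alpha\log^3n)$, which proves (2).
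\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mixing}]
For $R,U\subseteq[k]$ with $|U|=t$, define a tensor indexed by $a\in[n]^U$:
\[
W_{R,U}(a)=\sum_{(c,S)\,:\,S|_U=a}\bigl(\mathbf 1[(c,S)\in\Inst]-p\bigr)\prod_{i\in R}c_i.
\]
The test accepts if $B(W_{R,U})\le\eps_tm/4$ for all $R$ and $U$.

For a random instance, different entries of $W_{R,U}$ depend on disjoint sets of clauses, and each has variance at most $2^kn^{k-t}p=m/n^t$. So Lemma~\ref{lem:tensor}(2) applies with $\alpha=m/n^{t/2}$, which is at least $1$ because $\eps_t\le1$. Since $(\eps_tm)^2=\alpha n^t\log^4n$, Markov's inequality and a union bound show that the test rejects with probability $O(1/\log n)$.

Suppose that the test accepts. Given $R,T,x$ with $|T|\le t$, choose $U\supseteq T$ of size $t$. Let $u_i=x$ for $i\in T$, and let $u_i$ be the all-ones vector for $i\in U\setminus T$. Then Lemma~\ref{lem:tensor}(1) gives
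\[
\Bigl|\sum_{(c,S)\in\Inst}g_{R,T,x}(c,S)-m\,\mu_{R,T,x}\Bigr|\le\eps_tm/4.
\]
The case $R=T=\varnothing$ shows that $|\Inst|$ is within $\eps_tm/4$ of $m$, and in particular $|\Inst|\ge m/2$. Since $|\mu_{R,T,x}|\le1$, it follows that $|\Inst|\cdot|\avg g_{R,T,x}-\mu_{R,T,x}|\le\eps_tm/2\le\eps_t|\Inst|$.
\end{proof}

\section{The \texorpdfstring{$k\XOR$}{kXOR} principle}\label{sec:xor}

Fix $z\in\{\pm1\}^k$ with $P(z)=0$. For an assignment $x$, define
\[
\chi_x(c,S)=-\prod_{i=1}^kz_ic_ix_{S_i}\in\{\pm1\}.
\]
The $k\XOR$ principle of \cite{Fei02,FO07,HMX22} says that a near-solution satisfies the parity constraint $\chi_x=1$ on most clauses. We prove it directly for $P$.

\begin{lemma}\label{lem:xor}
If $\Inst$ is $(\eps,k-1)$-mixing and $x$ is $(1-\eta)$-satisfying, then
\[
\avg(1-\chi_x)\le2^k(\eta+\eps)-2\eps.
\]
\end{lemma}

\begin{proof}
The product $\prod_{i=1}^k(1+z_ic_ix_{S_i})$ equals $2^k$ if $(c_1x_{S_1},\dots,c_kx_{S_k})=z$, and $0$ otherwise. So its average over $\Inst$ is at most $2^k\eta$. It expands as $1-\chi_x$ plus $2^k-2$ terms $\pm g_{T,T,x}$ with $0<|T|<k$, each of which has average at least $-\eps$.
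\end{proof}

\section{Count certification for \texorpdfstring{$k$}{k}CSPs}\label{sec:count}

We first show that near-solutions avoid intermediate overlaps, and then that any set with this property is small.

\begin{lemma}\label{lem:overlap}
Let $\Inst$ be $(\eps,k-1)$-mixing and let $\gamma=2^{k+1}(\eta+\eps)$. The overlap $\rho$ of any two $(1-\eta)$-satisfying assignments obeys
\[
|\rho-\rho^{k-1}|\le\gamma.
\]
Consequently $|\rho|\le2\gamma$ or $|\rho|\ge1-2\gamma$.
\end{lemma}

\begin{proof}
Call the assignments $x,x'$ and let $y_i=x_ix'_i$, so that $\bar y=\rho$. On every clause we have $y_{S_1}\cdots y_{S_k}=\chi_x\chi_{x'}$, and therefore
\[
|y_{S_1}-y_{S_2}\cdots y_{S_k}|=1-\chi_x\chi_{x'}\le(1-\chi_x)+(1-\chi_{x'}).
\]
By Lemma~\ref{lem:xor}, the right side has average at most $\gamma-4\eps$. By mixing, applied to $y$ with $R=\varnothing$, the averages of $y_{S_1}$ and $y_{S_2}\cdots y_{S_k}$ are within $\eps$ of $\rho$ and $\rho^{k-1}$ respectively. This proves the inequality.

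Since $k\ge3$, it follows that $|\rho|(1-|\rho|)\le|\rho|-|\rho|^{k-1}\le\gamma$. One of $|\rho|$ and $1-|\rho|$ is at least $1/2$, so the other is at most $2\gamma$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $0<\gamma<1/2$. If any two points of $X\subseteq\cube$ have overlap at most $2\gamma$ or at least $1-2\gamma$, then $|X|\le2n(4e/\gamma)^{\gamma n}$.
\end{lemma}

\begin{proof}
Let $Y\subseteq X$ be a maximal subset with pairwise distances greater than $\gamma n$. The balls of radius $\gamma n$ around the points of $Y$ cover $X$, and each has $\sum_{j\le\gamma n}\binom nj\le(e/\gamma)^{\gamma n}$ points.

Let $s=\lfloor2\gamma n\rfloor+1\le n$. Distinct points of $Y$ have overlap less than $1-2\gamma$, hence at most $2\gamma$, so their inner product is at most $s-1$. Suppose $q\ge1$ points of $Y$ agree on the first $s$ coordinates. Deleting these coordinates leaves vectors $w_1,\dots,w_q$ with pairwise inner products at most $-1$. Then
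\[
0\le\|w_1+\dots+w_q\|^2\le q(n-s)-q(q-1),
\]
so $q\le n$. Thus $|Y|\le2^sn\le2n\cdot4^{\gamma n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
With $\gamma$ as in \eqref{eq:params}, the algorithm has three cases.
\begin{enumerate}
\item[(1)] If $\gamma\ge1/2$, output $2^n$.
\item[(2)] If $1/n\le\gamma<1/2$, run the test of Lemma~\ref{lem:mixing} with $t=k-1$. Output $2n(4e/\gamma)^{\gamma n}$ if it accepts, and $2^n$ otherwise.
\item[(3)] If $\gamma<1/n$, run the test with $t=k$. Output $0$ if it accepts, and $2^n$ otherwise.
\end{enumerate}
The output in case (2) is a valid bound on every instance, by Lemmas~\ref{lem:overlap} and~\ref{lem:count}.

Case (3) only arises far above the refutation threshold. There $\eps_k=n^{1/4}\eps_{k-1}$ gives $2^{k+1}(\eta+\eps_k)\le n^{1/4}\gamma<1$, so the test applies. If it accepts, then every $x$ has $|\avg\chi_x|\le\eps_k<1/2$. But by Lemma~\ref{lem:xor} with $\eps=\eps_k$, a $(1-\eta)$-satisfying $x$ would have $\avg\chi_x>1/2$. So there is none, and the output $0$ is valid.

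In all three cases, with high probability the output is at most $\exp(O(\gamma n\log n))$. This is the claimed bound, because
\[
\gamma n=2^{k+1}\left(\eta n+\sqrt{\frac{n^{(k+1)/2}}{\Delta}}\,\log^2n\right).\qedhere
\]
\end{proof}

\section{Clusters and balance}

This section is not needed for Theorem~\ref{thm:main}. To count clusters we follow \cite{HMX22} in using a bound on balanced codes.

\begin{lemma}[{\cite[Proposition 4.1]{Alo09}}]\label{lem:alon}
Let $n^{-1/2}\le\beta<1/2$. If all overlaps between distinct points of $Y\subseteq\cube$ lie in $[-\beta,\beta]$, then $|Y|\le\exp(O(\beta^2\log(1/\beta)\,n))$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:geometry}]
Use the test of Lemma~\ref{lem:mixing} with $t=k-1$. An accepted instance is $(\eps,k-1)$-mixing for $\eps=\eps_{k-1}$.

For the first claim, let $Y$ be a maximal set of $(1-\eta)$-satisfying assignments whose pairwise overlaps are less than $1-2\gamma$ in absolute value. Every $(1-\eta)$-satisfying assignment is then within distance $\gamma n$ of a point of $Y\cup(-Y)$. By Lemma~\ref{lem:overlap}, the overlaps between distinct points of $Y$ lie in $[-2\gamma,2\gamma]$. Lemma~\ref{lem:alon} with $\beta=2\gamma$ gives the required bound on $2|Y|$.

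For the second claim, note that $|x_{S_1}-x_{S_1}\chi_x|=1-\chi_x$ on every clause. The average of $x_{S_1}$ is within $\eps$ of $\bar x$. The function $x_{S_1}\chi_x$ equals $\pm g_{[k],\{2,\dots,k\},x}$, so its average is within $\eps$ of $0$. By Lemma~\ref{lem:xor}, $|\bar x|\le\avg(1-\chi_x)+2\eps\le\gamma/2$.
\end{proof}

\end{document}
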